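\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\tC}{\widetilde C}
\newcommand{\hX}{\widehat{\mathcal X}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{Optimal homotopies without Khovanskii bases}
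\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a homotopy algorithm that computes any finite intersection of an irreducible projective variety with a linear space of complementary dimension, tracking exactly one path for each point. Burr, Sottile, and Walker achieved this for general linear spaces and varieties with a finite Khovanskii basis in degree one. We replace the Khovanskii basis by one general point of the variety. The solutions are found one at a time, with Pad\'e approximation used to exclude those already known, and the method extends to general mixed systems. We also show that a single homotopy in Anderson's toric degeneration cannot always be optimal: for some smooth plane curves of degree $D$ with a finite Khovanskii basis, every such homotopy has at least $\binom{D-1}{2}+2$ paths.
\end{abstract}

\maketitle

Let $X$ be an irreducible complex variety of dimension $d$ and let $V$ be a finite-dimensional space of rational functions on $X$. We study how many paths a homotopy algorithm must track to solve
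\begin{equation}\label{Eq:system}
 f_1(z)=\dotsb=f_d(z)=0
\end{equation}
with $f_i\in V$. After replacing $X$ by the closure of its image under the Kodaira map $\varphi_V\colon X\dashrightarrow\PP(V^*)$, the task is to compute the intersection $X\cap L$ with a linear space $L$ of codimension $d$. An algorithm is \emph{optimal} when the paths it tracks are in bijection, through their endpoints, with the solutions. For general $L$, the number of solutions is the normalized volume of a Newton-Okounkov body~\cite{KK12,LM}.

Burr, Sottile, and Walker~\cite[Section~2]{BSW} give an optimal algorithm for general $L$ when $V$ has a finite Khovanskii basis~\cite{KM} consisting of elements of degree one. It combines the polyhedral homotopy~\cite{HS} with Anderson's toric degeneration~\cite{Anderson}. For a basis with elements of degrees $a_0,\dotsc,a_m$, their algorithm tracks $\prod a_i$ paths per solution, or fewer if a certain lifted family is reducible~\cite[Section~3]{BSW}. Neither algorithm applies without a finite Khovanskii basis, and there are plane curves that have none for any valuation~\cite{IW}.

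Betti and Borovik~\cite{BB} extend the degree one case to mixed systems whose building blocks form a SAGBI basis. Helminck, Henriksson, and Ren~\cite{HHR}, following Leykin and Yu~\cite{LY}, build generically optimal homotopies from a tropicalization and the zeros of its initial ideals. Esterov, Mohr, and Mukhina~\cite{EMM} compute the required tropical data for engineered complete intersections. The monodromy solver of Duff et al.~\cite{DHJLLS} needs only one starting point. It is not optimal, although its expected number of paths is linear in the number of solutions if the monodromy permutations are assumed to be uniformly distributed. Finally, elimination reduces any such problem to a univariate one, for which optimal homotopies are trivial. That route performs at least $\deg X$ operations before the first path is tracked.

Our main result, Theorem~\ref{T:main}, removes both hypotheses from the optimality theorem of~\cite{BSW}. For every $X$, and every $L$ such that $X\cap L$ is finite, we compute $X\cap L$ from one general point of $X$ by tracking exactly $|X\cap L|$ paths. A multiple point costs only one path. The algorithm detects by itself when it is done. If the intersection is transverse and $j$ points are known, then the next homotopy is built in time polynomial in $j$ and in the size of the equations, however large $\deg X$ may be.

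The idea comes from Maehly's deflation~\cite{Maehly}, which divides a univariate polynomial by the factors for its known roots. Versions for systems divide by norms~\cite{BG,FBF} and do not guarantee that a new root is reached. In Section~\ref{S:deflation}, we construct a rational function on a curve whose poles are exactly the missing solutions, using only local expansions at the known ones. Any path along which this function tends to infinity ends at a new solution. Section~\ref{S:sections} applies this to linear sections. Section~\ref{S:mixed} obtains the optimal path count for general systems with $f_i\in V_i$, with no hypothesis on the spaces $V_1,\dotsc,V_d$.

Our paths are tracked in succession, each in its own homotopy, whereas those of~\cite{BSW} belong to one homotopy inside Anderson's degeneration. One would like such a homotopy, with $\deg X$ paths, for every finite Khovanskii basis. In Section~\ref{S:obstruction}, we show that it need not exist. For smooth curves, we determine the least number of paths in a homotopy that starts in the torus, and we show that it can be quadratic in the degree.

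\section{Deflation homotopies on curves}\label{S:deflation}

We first fix our conventions for path tracking. We then construct the functions that hide known solutions, and turn each of them into a homotopy.

\subsection{Paths}

Varieties are irreducible and defined over $\CC$. A choice is \emph{general} if it avoids a proper Zariski closed set, which may depend on earlier choices. A \emph{path} of a homotopy $H(z;t)$ is a continuous family of solutions over an arc from $t=0$ to $t=1$. It is \emph{nonsingular} where the Jacobian of $H$ with respect to $z$ has full column rank. We treat endpoints of paths as exact, and we count arithmetic operations in $\CC$.

We use parameter continuation~\cite[Chapter~7]{SW} in the following form. The number of nonsingular solutions of $H(z;t)=0$ takes its maximal value for all but finitely many $t$, and over these $t$ the nonsingular solutions form a covering space. Hence, \emph{if this generic number is attained at $t=1$, then every nonsingular solution at $t=0$ starts a nonsingular path over a general arc.}

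\subsection{Deflators}

Let $E=(E_1,\dotsc,E_{n-1})$, $u$, and $w$ be rational functions on $\CC^n$. Let $C\subset\CC^n$ be an irreducible curve at whose general point these functions are regular, $E$ vanishes, and the Jacobian of $E$ has rank $n-1$. Write $\tC$ for the smooth projective model of $C$, and $(\,\cdot\,)_\infty$ for the divisor of poles of a function on $\tC$. Let $Z\subset C$ be finite and nonempty, and let $e$ be a positive integer. We call $(C,E,u,w)$ \emph{adapted to $Z$ with weight $e$} if the following hold.
\begin{enumerate}[({A}1)]
\item At each $z\in Z$, the functions $E,u,w$ are regular, and $z$ is an isolated solution of $E=u=0$.
\item Every zero of $u$ on $\tC$ lies over a point of $Z$.
\item The function $w$ is injective on $Z$.
\item We have $(w)_\infty\le e\,(u)_\infty$.
\end{enumerate}

For $z\in Z$, let $\calO_z$ be the ring of convergent power series on $\CC^n$ at $z$, and let $\mu_z=\dim\calO_z/(E,u)$ be the multiplicity of $z$. By (A1), $(E,u)$ is a regular sequence in $\calO_z$, and so $\calO_z/(E)$ is a free $\CC\{u\}$-module of rank $\mu_z$. Let $\Pi_z(u,w)\in\CC\{u\}[w]$ be the characteristic polynomial of multiplication by $w$ on this module. (We use the letters $u,w$ also for indeterminates.) By the Cayley-Hamilton theorem, $\Pi_z(u,w)$ vanishes on $C$ near $z$. As $\calO_z/(E,u)$ is an Artinian local ring, $\Pi_z(0,w)=(w-w(z))^{\mu_z}$.

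If $\mu_z=1$, then $u$ is a local coordinate on $C$ at $z$, and $\Pi_z=w-w_z(u)$, where $w_z(u)$ is the Taylor series of $w$. This series is computed by Newton iteration. In general, $\Pi_z$ modulo $u^\kappa$ is read off from the finite-dimensional algebra $\calO_z/(E,u^\kappa)$, which is computed by linear algebra on Taylor coefficients at $z$~\cite{DZ}.

For a subset $W\subset Z$, put
\[
 \Pi_W=\prod_{z\in W}\Pi_z,\qquad \mu=\sum_{z\in W}\mu_z,\qquad
 \kappa=e\binom{\mu+1}{2}-\mu+1 .
\]
When $e=1$, we have $\kappa=\binom{\mu}{2}+1$.

\begin{lemma}\label{L:deflator}
From $\Pi_W$ modulo $u^\kappa$, one obtains by linear algebra an integer $1\le k\le\kappa$ and a polynomial $Q(u,w)$ of degree at most $k$ with the following properties. The polynomial $Q$ is nonzero at each point of $Z\smallsetminus W$, and the poles on $\tC$ of
\[
 \phi_W=Q(u,w)/u^k
\]
are exactly the points over $Z\smallsetminus W$. In particular, $\phi_W$ is constant if and only if $W=Z$.
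\end{lemma}

We call $\phi_W$ the \emph{deflator} of $W$.

\begin{proof}
If $W$ is empty, take $Q=1$ and $k=1$. Otherwise, write $\Pi_W=\sum_{b=0}^{\mu}c_b(u)w^b$, where $c_\mu=1$. We look for a polynomial $q(u)\ne0$ of degree at most $\kappa-e\mu$ such that every monomial $u^aw^b$ of $q\Pi_W$ with $a<\kappa$ satisfies $a+eb\le\kappa$. This is automatic for $b=0$ and $b=\mu$. For $0<b<\mu$, it asks that the $eb-1$ coefficients of $qc_b$ in degrees $\kappa-eb<a<\kappa$ vanish. This simultaneous Pad\'e problem consists of
\[
 \sum_{b=1}^{\mu-1}(eb-1)=e\binom{\mu}{2}-\mu+1=\kappa-e\mu
\]
homogeneous linear equations in $\kappa-e\mu+1$ unknowns, so it has a nonzero solution. Take one of least degree, which is unique up to scaling, and scale it so that $q=u^rq_1$ with $q_1(0)=1$. Put $k=\kappa-r\ge e\mu\ge1$, and let $Q$ be obtained from $q_1\Pi_W$ by deleting all terms divisible by $u^k$. Then every monomial $u^aw^b$ of $Q$ has $a+eb\le k$, and
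\begin{equation}\label{Eq:pade}
 Q=q_1\Pi_W+u^kR\qquad\text{for some }R\in\CC\{u\}[w].
\end{equation}

We now examine each point of $\tC$. At a pole of $u$, the functions $u^{a-k}w^b$ with $a+eb\le k$ are regular by (A4), so $\phi_W$ is regular. Where $u$ is finite and nonzero, $w$ is finite by (A4), so again $\phi_W$ is regular. By (A2), the remaining points lie over $Z$. Near a point over $W$, the function $\Pi_W(u,w)$ vanishes identically, and~\eqref{Eq:pade} shows that $\phi_W=R(u,w)$ is regular. Finally, \eqref{Eq:pade} gives
\[
 Q(0,w)=\prod_{z\in W}(w-w(z))^{\mu_z}.
\]
By (A3), this is nonzero on $Z\smallsetminus W$, so $\phi_W$ has a pole at every point over $Z\smallsetminus W$. The last assertion holds because $\tC$ is compact and connected.
\end{proof}

\begin{remark}
Bounds on the degrees of symmetric functions of branches also underlie the trace test~\cite{SVW}, which decides whether a set of witness points is complete. Lemma~\ref{L:deflator} produces, in addition, a function that locates the missing points.

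For $e=1$, its bound on $k$ is sharp. Let $C$ be a smooth plane curve of degree $\mu+1$, let $Z$ be a general linear section, and let $W$ omit one point. Then $\phi_W$ has a single pole, of order $k$, at a point that is not a Weierstrass point. Thus $k$ exceeds the genus $\binom{\mu}{2}$.\hfill$\diamond$
\end{remark}

\subsection{The deflation homotopy}

Suppose that $W\ne Z$, and write $\phi=\phi_W=Q/u^k$. Let $C_W\subset C$ be the set of points where $E,u,w$ are regular, the Jacobian of $E$ has rank $n-1$, and $u$, $Q$, and $d\phi$ are nonzero. Since $\phi$ is not constant, $C_W$ has finite complement in $\tC$.

A path along which $\phi$ tends to infinity typically ends at a multiple pole. To keep the endpoint nonsingular, we adjoin a $k$th root $y$ of a multiple of $Q$. (Roots of forms of higher degree are adjoined in~\cite[Section~3]{BSW} for a different purpose.) For $x\in C_W$ and $|\gamma|=1$, consider the square system in the variables $(z,y)\in\CC^n\times\CC$,
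\begin{equation}\label{Eq:homotopy}
 H_W(z,y;t)=\Bigl(E(z),\ \ \phi(x)y^k-Q(u(z),w(z)),\ \ (1-t)(u(z)-y)+\gamma t\,u(z)\Bigr).
\end{equation}
The constant $\gamma$ is that of the usual gamma trick~\cite[Chapter~7]{SW}.

\begin{lemma}\label{L:path}
For all but finitely many $\gamma$, the point $(x,u(x))$ starts a path of $H_W$ over $[0,1]$ that is nonsingular for $t<1$. It ends at a point $(z,y)$ with $z\in Z\smallsetminus W$. If $\mu_z=1$, then it is also nonsingular at $t=1$.
\end{lemma}

\begin{proof}
For $t<1$, the last equation says that $y=\sigma(t)u$, where $\sigma(t)=1+\gamma t/(1-t)$. Near a point of $C_W$, the equations $E$ define the smooth curve $C$, and the middle equation becomes
\begin{equation}\label{Eq:lift}
 \phi(z)=\phi(x)\sigma(t)^k .
\end{equation}
Solutions of~\eqref{Eq:lift} in $C_W$ give nonsingular solutions of $H_W$, as $u$ and $d\phi$ are nonzero there.

The set $B=\phi(\tC\smallsetminus C_W)$ is finite, and $\phi\colon\tC\to\PP^1$ is a covering over its complement. For $0<t<1$, the number $\sigma(t)$ traces the open ray from $1$ in direction $\gamma$. For all but finitely many $\gamma$, this ray contains no $\sigma$ with $\phi(x)\sigma^k\in B$. As $\phi$ is also a local isomorphism at $x$, Equation~\eqref{Eq:lift} then has a continuous solution $z(t)\in C_W$ for $0\le t<1$ with $z(0)=x$.

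As $t\to1$, we have $\phi(z(t))\to\infty$. There are finitely many poles, so $z(t)$ converges in $\tC$ to one of them. By Lemma~\ref{L:deflator}, it converges in $\CC^n$ to some $z\in Z\smallsetminus W$, and $Q$ is nonzero at $z$. Thus $y(t)^k$, and therefore $y(t)$, has a nonzero limit. At $t=1$, the system consists of $(E,\gamma u)$, which does not involve $y$, and an equation whose derivative in $y$ is nonzero. It is nonsingular when $\mu_z=1$.
\end{proof}

\begin{algorithm}[Deflation homotopy algorithm]\label{Alg:deflation}\

{\bf Input:} Functions $E,u,w$ and a weight $e$ such that $(C,E,u,w)$ is adapted to $Z$, and a general point $x\in C$.

{\bf Output:} The set $Z$.

{\bf Do:}
\begin{enumerate}[(i)]
\item Set $W=\emptyset$ and choose a general $\gamma$ with $|\gamma|=1$.
\item Compute the deflator $\phi_W$. If its derivative along $C$ vanishes at $x$, return $W$.
\item Track the path of $H_W$ that starts at $(x,u(x))$. Add the $z$-component of its endpoint to $W$, and go to Step~(ii).
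\end{enumerate}
\end{algorithm}

\begin{proposition}\label{P:deflation}
Suppose that $x\in C_W$ for every $W\subsetneq Z$, which excludes only finitely many points of $C$. Then Algorithm~\ref{Alg:deflation} returns $Z$ after tracking exactly $|Z|$ paths. If all $\mu_z=1$, then Step~{\rm(ii)} takes a number of operations polynomial in $|W|$, $e$, $n$, and the cost of evaluating $E,u,w$.
\end{proposition}

\begin{proof}
While $W\ne Z$, the derivative in Step~(ii) is nonzero, and Lemma~\ref{L:path} shows that Step~(iii) adds a new point of $Z$. When $W=Z$, the deflator is constant and the algorithm stops. If all $\mu_z=1$, then $\kappa\le e|W|^2+1$. In this case, Step~(ii) expands $|W|$ nonsingular branches to order $\kappa$, multiplies $|W|$ linear factors, solves a linear system with at most $\kappa$ unknowns, and evaluates a derivative along the kernel of the Jacobian of $E$ at $x$.
\end{proof}

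\begin{example}
Let $C$ be the quartic $w^4-w=u^2+u^3$, which has genus three, and let $Z$ be its four points with $u=0$. Here $e=1$. Suppose that $W$ consists of the three points with $w^3=1$, so that $\kappa=4$. Modulo $u^4$, their branches are $w=\zeta+(u^2+u^3)/3$ with $\zeta^3=1$, and
\[
 \Pi_W\equiv w^3-(u^2+u^3)w^2-1 .
\]
The one condition on the linear polynomial $q$ is that $q\cdot(u^2+u^3)$ has no cubic term. Thus $q=1-u$, and on $C$ we have
\[
 \phi_W=\frac{(1-u)(w^3-1)-u^2w^2}{u^4}=-\frac{1+u+w}{w^2}.
\]
Its only pole is the missing point $(0,0)$, where it has order four.\hfill$\diamond$
\end{example}

\section{Optimal homotopies for linear sections}\label{S:sections}

To use Algorithm~\ref{Alg:deflation} on a variety of any dimension, we need an irreducible curve that joins a known point to all of the solutions. The curve traced by the classical Newton homotopy has this property, even when the solutions are singular.

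\subsection{Newton curves}

Let $X\subset\CC^n$ be a variety of dimension $d$ and let $F=(F_1,\dotsc,F_d)\colon X\dashrightarrow\CC^d$ be a dominant rational map. It is a local isomorphism at a general point $x\in X$. Hence exactly one component of the preimage of the line $\CC\cdot F(x)$ passes through $x$. We call its closure in $X$ the \emph{Newton curve} of $x$.

\begin{lemma}\label{L:newton}
Suppose that $F\colon X\dashrightarrow\CC^d$ is regular at $z\in X$ and has an isolated zero there. Then $F$ is dominant, and the Newton curve of a general point contains $z$.
\end{lemma}

\begin{proof}
The map $F$ is dominant because one of its fibers has an isolated point. Choose a smooth projective variety $X'$ with a birational morphism $\rho$ to the projective closure of $X$ such that $\psi=[F_1:\dotsb:F_d]$ is a morphism on $X'$. Let $X'\to B\to\PP^{d-1}$ be its Stein factorization. Then $B$ is irreducible of dimension $d-1$.

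Let $\lambda\in\PP^{d-1}$ be any line through the origin. Near $z$, the set $F^{-1}(\lambda)$ is cut out by $d-1$ equations, so it has positive dimension at $z$. As the zero $z$ is isolated, it is a limit of points where $F\ne0$ and $\psi=\lambda$. By compactness, $\rho^{-1}(z)$ meets $\psi^{-1}(\lambda)$. Thus $\rho^{-1}(z)$ maps onto $\PP^{d-1}$. Its image in $B$ is closed of dimension $d-1$, and is therefore all of $B$.

The fiber of $X'\to B$ through a general point $x$ is smooth and connected, hence irreducible. Its image under $\rho$ is the projective closure of the Newton curve of $x$. We have just shown that this fiber meets $\rho^{-1}(z)$.
\end{proof}

\subsection{Computing a linear section}

\begin{algorithm}[Linear section by deflation]\label{Alg:section}\

{\bf Input:} Generators for the ideal of a variety $X\subset\PP^n$ of dimension $d\ge1$, linear forms $f_1,\dotsc,f_d$ defining a subspace $L$ with $X\cap L$ finite, and access to one general point of $X$.

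{\bf Output:} The set $X\cap L$.

{\bf Do:}
\begin{enumerate}[(i)]
\item Choose general linear forms $f_0$ and $h$, and pass to the chart $\CC^n=\{f_0=1\}$. Let $G$ consist of $n-d$ general linear combinations of the dehomogenized generators.
\item Take a general point $x\in X$. Put $\lambda_i=f_i(x)/f_d(x)$ and
\[
 E=(G,\ f_1-\lambda_1f_d,\ \dotsc,\ f_{d-1}-\lambda_{d-1}f_d),\qquad u=f_d,\qquad w=h .
\]
\item Return the output of Algorithm~\ref{Alg:deflation} for $E,u,w$, the weight $e=1$, and the point $x$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{T:main}
For every variety $X\subset\PP^n$ of dimension $d\ge1$ and every linear subspace $L$ of codimension $d$ with $X\cap L$ finite, Algorithm~\ref{Alg:section} is an optimal homotopy algorithm for computing $X\cap L$. More precisely:
\begin{enumerate}[{\rm(i)}]
\item It returns $X\cap L$ after tracking exactly $|X\cap L|$ paths.
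\item Each path is nonsingular for $t<1$, and also at $t=1$ if it ends at a smooth point of $X$ where $L$ is transverse.
\item If $X\cap L$ is transverse, then the homotopy used after $j$ points are known adds to $G$ only linear equations and one equation of degree at most $\binom j2+1$. It is constructed in a number of operations polynomial in $j$, $n$, and the cost of evaluating $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $Z=X\cap L$ is nonempty and lies in the chart $f_0=1$. By the standard properties of randomized systems~\cite[Section~13.5]{SW}, the Jacobian of $G$ has rank $n-d$ at a general point of $X$, each $z\in Z$ is an isolated solution of $(G,f_1,\dotsc,f_d)$, and this solution is nonsingular when $z$ is a transverse point of intersection.

Let $C$ be the Newton curve of $x$ for $F=(f_1,\dotsc,f_d)$. It contains $Z$ by Lemma~\ref{L:newton}. The Jacobian of $(G,F)$ is invertible at $x$, so that of $E$ has rank $n-1$ there. Since $(E,u)$ and $(G,F)$ generate the same ideal, (A1) holds. On the projective closure of $C$ we have $f_i=\lambda_if_d$, so $f_d$ vanishes there only at points of $Z$. In particular, $f_d$ and $f_0$ have no common zero on it. Hence the zeros of $u=f_d/f_0$ on $\tC$ lie over $Z$, and $(u)_\infty$ is the whole divisor of $f_0$, which bounds the poles of $w=h/f_0$. This proves (A2), and (A4) with $e=1$. Condition (A3) holds as $h$ is general.

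Because $C$ depends on $x$, we must still check that a general $x\in X$ lies in $C_W$ for each $W\subsetneq Z$. For $z\in Z$, the ring $\calO_z/(G)$ is Cohen-Macaulay and finite over $\CC\{f_1,\dotsc,f_d\}$, so it is free. We obtain $\Pi_z$ from the characteristic polynomial of $w$ on this module by substituting $f_i=\lambda_iu$ for $i<d$ and $f_d=u$. Thus the Taylor coefficients of $\Pi_W$ are polynomials in $\lambda$. Solving the linear system of Lemma~\ref{L:deflator} over $\CC(\lambda)$ and setting $\lambda_i=f_i/f_d$ gives one rational function $\Phi_W$ on $X$ that restricts to $\phi_W$ on a general Newton curve. These restrictions are not constant. Therefore $\Phi_W$ and its derivative with respect to $u$ at fixed $\lambda$ are nonzero rational functions on $X$, and neither vanishes at a general $x$.

All three assertions now follow from Lemmas~\ref{L:deflator} and~\ref{L:path} and Proposition~\ref{P:deflation}.
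\end{proof}

\subsection{Starting from the toric fiber}

If $X$ is parametrized, then a general point is obtained by evaluation. The algorithms of~\cite{BSW} do not assume that any point of $X$ is known, so we show that their input also provides one.

Let $R(V)=\bigoplus_{k\ge0}V^k$ and $X=\Proj R(V)\subset\PP(V^*)$. Suppose that $R(V)$ has a finite homogeneous Khovanskii basis $b_0,\dotsc,b_m$, of arbitrary degrees $a_0,\dotsc,a_m$, for a $\ZZ^d$-valuation $\nu$. This means that the pairs $(\nu(b_i),a_i)$ generate the semigroup $S(V,\nu)$ of values and degrees of nonzero homogeneous elements. Anderson's degeneration $\calX$ lies in $\PP_a\times\CC_t$, where $\PP_a$ is the weighted projective space with weights $a_i$. Its equations define a flat family $\hX\subset\CC^{m+1}\times\CC_t$ of affine cones. The fibers over $t\ne0$ are images of $\hX_1=\Spec R(V)$ under invertible diagonal matrices, and $\hX_0\simeq\Spec\CC[S(V,\nu)]$ is a toric variety with a monomial parametrization. See~\cite{Anderson} and~\cite[Sections~2.2 and~3.2]{BSW}.

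\begin{corollary}\label{C:khovanskii}
Given a finite Khovanskii basis with elements of any degrees, every finite section $X\cap L$ by a subspace of codimension $d$ is computed by exactly $|X\cap L|$ paths. They start at one point of the toric fiber and share their initial segment.
\end{corollary}

\begin{proof}
Choose a general point $p\in\hX_0$ and a general affine subspace $\Lambda\ni p$ of codimension $d+1$. The pairs $(p,\Lambda)$ form an irreducible variety that dominates the space of all affine subspaces of this codimension, so $\Lambda$ is general. Thus $\Lambda$ is transverse to $\hX_0$ at $p$, and it meets $\hX_1$ transversally in $\deg\hX_1$ points, all lying in any prescribed dense open subset. By B\'ezout's theorem, no fiber over $t\ne0$ has more transverse points of intersection with $\Lambda$. By flatness, $\hX\to\CC_t$ is smooth at the smooth points of its fibers. Parameter continuation in $\hX_t\cap\Lambda$ therefore leads from $p$ to a general point of $\hX_1$. Its coordinates of degree one give the point $x$ for Algorithm~\ref{Alg:section}.
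\end{proof}

\begin{example}
In~\cite[Section~3.3]{BSW}, the space $V$ consists of the plane cubics through four given points, and its Khovanskii basis has degrees $(1,1,1,1,1,1,2,3)$. The five points of a general linear section are found there with thirty paths. Corollary~\ref{C:khovanskii} uses five paths, and their deflators have degrees at most $1,1,2,4$, and $7$.\hfill$\diamond$
\end{example}

\section{Optimal homotopies for mixed systems}\label{S:mixed}

We now let each equation of System~\eqref{Eq:system} come from its own space, and we solve the system on $X$ rather than on its image under a Kodaira map.

\subsection{Indecomposable systems}

Let $X\subset\CC^n$ be a variety of dimension $d$, and let $V_1,\dotsc,V_d$ be nonzero finite-dimensional spaces of rational functions on it. After clearing denominators, we may assume that they consist of polynomials. Let $X^\circ\subset X$ be a smooth dense open set on which no $V_i$ has a base point. By~\cite{KK10}, there is a number $D$, independent of the choice of $X^\circ$, and a dense open set $\calU\subset\prod V_i$ of systems that have exactly $D$ solutions in $X^\circ$, all nonsingular. We assume that $D>0$, and write $Z$ for the set of these solutions for a general $f\in\calU$.

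For a nonempty $I\subset[d]=\{1,\dotsc,d\}$, let $\varphi_I\colon X^\circ\to\prod_{i\in I}\PP(V_i^*)$ be the product of the Kodaira maps $\varphi_i$, and let $r_I$ be the dimension of its image. Call $(V_1,\dotsc,V_d)$ \emph{indecomposable} if $\varphi_{[d]}$ is birational onto its image and $r_I>|I|$ for every nonempty $I\subsetneq[d]$. This holds in the setting of~\cite{BSW}, where all $V_i$ equal $V$ and $\varphi_V$ is birational onto its image.

The second part of the next lemma is a version of Khovanskii's irreducibility theorem for sparse systems~\cite{Kh}. Its proof by a dimension count on a fiber square follows the method of Zhizhin~\cite{Zh}.

\begin{lemma}\label{L:indecomposable}
Suppose that $(V_1,\dotsc,V_d)$ is indecomposable. After shrinking $X^\circ$, the following hold for general $f$.
\begin{enumerate}[{\rm(i)}]
\item The map $\varphi_d$ is injective on $Z$.
\item The curve $f_1=\dotsb=f_{d-1}=0$ in $X^\circ$ is irreducible.
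\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $X^\circ$ so that $\varphi_{[d]}$ is injective and the nonempty fibers of each $\varphi_I$ have dimension $d-r_I$. For $I\subset[d]$, let $P_I$ be the set of pairs $(z,z')\in X^\circ\times X^\circ$ such that $\varphi_i(z)=\varphi_i(z')$ exactly when $i\in I$. Then $P_\emptyset$ is open, $P_{[d]}$ is the diagonal, and $\dim P_I\le2d-r_I$ for $I\ne\emptyset$. Vanishing at a pair in $P_I$ imposes one linear condition on $f_i$ if $i\in I$, and two otherwise.

For $\emptyset\ne I\subsetneq[d]$, the total number $2d-|I|$ of conditions exceeds $\dim P_I$. So a general $f$ vanishes at no pair in $P_I$, which proves (i).

Let $A=V_1\times\dotsb\times V_{d-1}$, and let $\calC\subset A\times X^\circ$ be the incidence variety. It is a vector bundle over $X^\circ$, has dimension $\dim A+1$, and dominates $A$ as $D>0$. The part of $\calC\times_A\calC$ over $P_\emptyset$ is irreducible of dimension $\dim A+2$. For $I\ne\emptyset$, the part over $P_I$ has dimension at most
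\[
 \dim A+2-r_I+|I\smallsetminus\{d\}|<\dim A+2 .
\]
If the general fiber of $\calC\to A$ were reducible, then pairs of points on the same component and pairs on different components would give at least two components of $\calC\times_A\calC$ of dimension $\dim A+2$. This proves (ii).
\end{proof}

\subsection{Solving a mixed system}

\begin{theorem}\label{T:mixed}
Let $V_1,\dotsc,V_d$ be arbitrary, with $D>0$, and let $f_i\in V_i$ be general. From the equations of $X$ and one general point of $X$, the set $Z$ is computed by exactly $D$ nonsingular paths, which share their initial segment.

For indecomposable spaces, the homotopy used after $j$ solutions are known can be constructed in a number of operations polynomial in $j$, $n$, and the cost of evaluating the equations of $X$ and bases of the $V_i$. For arbitrary spaces, this holds with $j$ replaced by the degree $\delta$ of the plane projection of a Newton curve defined in the proof.
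\end{theorem}

\begin{proof}
Let $G$ consist of $n-d$ general linear combinations of generators of the ideal of $X$. Choose general $h_i\in V_i$, so that no $h_i$ vanishes at a point of $Z$, and put $F=(f_1/h_1,\dotsc,f_d/h_d)$. Let $x\in X$ be general.

In the indecomposable case, put $\lambda_1=\dotsb=\lambda_{d-1}=0$, and let $C$ be the closure of the curve in Lemma~\ref{L:indecomposable}. In the arbitrary case, put $\lambda_i=F_i(x)/F_d(x)$, and let $C$ be the Newton curve of $x$. In both cases, $C$ is irreducible and contains $Z$, by Lemmas~\ref{L:indecomposable} and~\ref{L:newton}. Set
\[
 E=(G,\ F_1-\lambda_1F_d,\ \dotsc,\ F_{d-1}-\lambda_{d-1}F_d),\qquad u=F_d .
\]
The points of $Z$ are nonsingular solutions of $E=u=0$. This gives (A1) with all $\mu_z=1$, as well as the rank condition on $E$.

For $c\in\CC$, clearing denominators in $F=c\,(\lambda_1,\dotsc,\lambda_{d-1},1)$ gives a system in $\prod V_i$. It lies in $\calU$ for $c=0$, and hence for general $c$. So $u$ has degree at most $D$ on $\tC$. It has $D$ zeros over $Z$, which proves (A2). For $c$ near $0$, and hence for general $c$, no $h_i$ vanishes at any of the $D$ solutions of this system. Parameter continuation thus applies to
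\[
 F(z)=(1-t)F(x)+tc\,(\lambda_1,\dotsc,\lambda_{d-1},1),\qquad z\in X^\circ,\quad \textstyle\prod h_i(z)\ne0 .
\]
The path from $x$ ends at a point $x'\in C$. (In the arbitrary case, it runs through smooth points of the preimage of $\CC\cdot F(x)$, so it stays on the component $C$.) As $u(x')=c$, the point $x'$ is general on $C$. This path is the common initial segment. By Proposition~\ref{P:deflation}, it remains to find $w$ and $e$ satisfying (A3) and (A4).

In the indecomposable case, take $w=h/h_d$ for a general $h\in V_d$. Lemma~\ref{L:indecomposable} gives (A3). Remove the fixed divisor from the linear system that $V_d$ induces on $\tC$. The divisors of $f_d$ and of the general member $h_d$ are then disjoint. So $(u)_\infty$ is the divisor of $h_d$, and (A4) holds with $e=1$.

In the arbitrary case, let $v$ be a general linear function on $\CC^n$. Let $P(u,v)$ be the irreducible polynomial that vanishes on $C$, and let $\delta$ be its total degree. Its degree in $v$ is at most $D$, and the nonzero polynomial $P(0,v)$ has the $D$ distinct roots $v(Z)$. So we may write $P=\sum_{b=0}^Dp_b(u)v^b$ with $p_D(0)=1$. The function $w=p_D(u)v$ agrees with $v$ on $Z$, which gives (A3). On $C$, it satisfies
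\[
 w^D+\sum_{b<D}p_b(u)\,p_D(u)^{D-1-b}\,w^b=0,
\]
where the coefficient of $w^b$ has degree at most $\delta(D-b)$. Therefore $w$ is finite where $u$ is finite, and $w/u^\delta$ is finite at the poles of $u$. This is (A4) with $e=\delta$.

We find $P$ from one branch, as in Kaltofen's factorization algorithm~\cite{Kaltofen}. By the Wronskian criterion, no nonzero member of a fixed $r$-dimensional space of functions on $C$ vanishes to order $r$ at the general point $x'$. So for $m\le\delta$, a polynomial in $u,v$ of degree at most $m$ vanishes on $C$ if and only if it vanishes along $C$ to order at least $\binom{m+2}{2}$ at $x'$. We solve these linear systems for $m=1,2,\dotsc$, and the first nonzero solution is $P$, up to scaling. Since $D\le\delta$, the cost bounds follow from Proposition~\ref{P:deflation}.
\end{proof}

\begin{example}
Let $X=\CC$ and $V_1=\langle z,z^2+1\rangle$, whose Kodaira map has degree two. Take $f_1=z^2-az+1$, with roots $z_1,z_2$, and $h_1=z^2-bz+1$, so that $u=f_1/h_1$. The coordinate $v=z$ has a pole where $u=1$, and the naive deflator $(z-z_1)/u$ has a pole at $z=\infty$ as well as at $z_2$. Here $P=(1-u)v^2-(a-bu)v+(1-u)$, and the corrected function $w=(1-u)z=(a-b)z^2/h_1$ satisfies (A4) already with $e=1$. The deflator
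\[
 \frac{w-z_1}{u}=\frac{(a-b)z^2-z_1h_1}{f_1}
\]
has its only pole at $z_2$.\hfill$\diamond$
\end{example}

\section{Homotopies in Anderson's degeneration}\label{S:obstruction}

We show that Corollary~\ref{C:khovanskii} cannot be strengthened to give one optimal homotopy inside Anderson's degeneration. The obstruction appears for curves, where the start points and the endpoints of such a homotopy determine linearly equivalent divisors.

\subsection{The least number of paths for a curve}

Let $X\subset\PP^n$ be a smooth curve of degree $D$ and genus $g$, and let $\Delta=X\cap L$ be a general hyperplane section. Every $\ZZ$-valuation on $\CC(X)$ is $\nu=\ord_p$ for some $p\in X$. Let $V$ be the space of linear forms, divided by one that is nonzero at $p$. Suppose that there is a finite Khovanskii basis $b_0,\dotsc,b_m$, where $b_i$ is a form of degree $a_i$ that vanishes on $X$ to order $\alpha_i\le Da_i$ at $p$. The Newton-Okounkov body is $[0,D]$, so $\alpha_i=Da_i$ for at least one $i$. Such a form vanishes on $X$ only at $p$.

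Anderson's degeneration $\calX\subset\PP_a\times\CC_t$ is the closure of the image of the embedding
\begin{equation}\label{Eq:anderson}
 X\times\CC^\times\ni(z,t)\longmapsto\bigl([t^{-r\alpha_0}b_0(z):\dotsb:t^{-r\alpha_m}b_m(z)],\,t\bigr),
\end{equation}
where the positive integer $r$ depends on the chosen weight. Let $\zeta$ be a local coordinate at $p$, with $b_i=c_i\zeta^{\alpha_i}+\dotsb$. After the substitution $\zeta=t^r\eta$, the map~\eqref{Eq:anderson} extends to $t=0$, where it becomes $\eta\mapsto[c_0\eta^{\alpha_0}:\dotsb:c_m\eta^{\alpha_m}]$. This is injective, as both $0$ and $1$ are values in degree one. It parametrizes all of $\calX_0$ except the point $\infty$ at which all coordinates with $\alpha_i<Da_i$ vanish. The torus of $\calX_0$ is given by $\eta\in\CC^\times$.

In~\cite[Section~1.1]{BSW}, a homotopy is required to define a curve over $\CC_t$ for which $t=0$ is a regular value. Accordingly, a \emph{homotopy in $\calX$ with $N$ paths} is a closed, possibly reducible, algebraic curve $\Gamma\subset\calX$ that is finite of degree $N$ over $\CC_t$, such that $\Gamma_0$ consists of $N$ distinct points and $\Gamma_1\supset\Delta$. We place no restriction on the equations of $\Gamma$, and we allow extraneous or repeated endpoints. The homotopy is optimal if $N=D$.

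\begin{proposition}\label{P:divisors}\
\begin{enumerate}[{\rm(i)}]
\item If $\Gamma$ is a homotopy in $\calX$ with $N$ paths, then the linear system $|(N-1)p+p'-\Delta|$ is nonempty for some $p'\in X$. If $\infty\notin\Gamma_0$, then we may take $p'=p$.
\item The least number of paths of a homotopy in $\calX$ that starts in the torus is
\[
 N_p=\min\{N: |Np-\Delta|\ne\emptyset\}\le D+g .
\]
It is attained by a homotopy with a binomial start system.
\end{enumerate}
\end{proposition}

\begin{proof}
Use~\eqref{Eq:anderson} to regard the part of $\Gamma$ over $\CC^\times$ as a curve in $X\times\CC^\times$. Let $\widetilde\Gamma$ be the normalization of its closure in $X\times\PP^1$, with projections $\pi$ and $t$. Proper pushforward preserves rational equivalence, so
\[
 \pi_*t^*(0)\sim\pi_*t^*(1)\ge\Delta .
\]
The divisor $t^*(0)$ has degree $N$ and maps onto $\Gamma_0$, so its points correspond bijectively to those of $\Gamma_0$. Suppose that $\pi$ sends one of them to $p'\ne p$. In $\PP_a$, the point~\eqref{Eq:anderson} also has coordinates $t^{r(Da_i-\alpha_i)}b_i(z)$. As $(z,t)\to(p',0)$, those with $\alpha_i<Da_i$ tend to zero and the others have nonzero limits. So the corresponding point of $\Gamma_0$ is $\infty$. This happens for at most one point of $t^*(0)$, which proves (i) and the lower bound in (ii).

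The Riemann-Roch theorem gives $N_p\le D+g$. For $N=N_p$, let $\psi$ be a function with divisor $\Delta+\Delta'-Np$, where $\Delta'\ge0$. We have $p\notin\Delta$ by generality and $p\notin\Delta'$ by minimality, so $\psi$ has degree $N$ and $\psi=c\zeta^{-N}+\dotsb$ with $c\ne0$. Let $\Gamma$ be the closure in $\calX$ of the curve $t^{rN}\psi(z)=1-t$ in $X\times\CC^\times$. It has degree $N$ over $\CC_t$, and $\Gamma_1\supset\Delta$. In the coordinate $\eta$, its equation at $t=0$ is $\eta^N=c$, which has $N$ distinct solutions in the torus.
\end{proof}

\subsection{Plane curves with no optimal homotopy}

A finite Khovanskii basis requires only that $\Delta-Dp$ be a torsion class, whereas $N_p=D$ requires that it be trivial. We construct plane curves on which this class is torsion, although $p$ behaves like a general point in the respects that matter to us. The asymptotics of periods in the proof are classical, see~\cite[Chapter~III]{Fay}.

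\begin{lemma}\label{L:torsion}
For each $D\ge4$, there are a smooth plane curve $X$ of degree $D$ and a point $p\in X$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item We have $k\Delta\sim kDp$ for some $k\ge1$.
\item For $m=D-3$ and $m=D-2$, no nonzero form of degree $m$ vanishes on $X$ to order at least $\binom{m+2}{2}$ at $p$.
\item If $D\ge6$, then no line meets $X$ at any point with multiplicity at least $D-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset\PP^2$ be the image of $\PP^1$ under a general net of binary forms of degree $D$. Its singularities are $g=\binom{D-1}{2}$ nodes. Binary forms with a root of multiplicity at least $D-2$ make up a threefold in $\PP^D$, which a general net avoids when $D\ge6$. Since a line through a node is transverse to at least one branch, $Y$ satisfies (iii). By the Wronskian criterion, (ii) holds at all but finitely many smooth points of $Y$. Both properties persist under small deformations of the curve and the point.

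Choose a coordinate $\zeta$ on $\PP^1$ that is finite at all the points named below. Let $\beta_l,\beta_l'$ be the preimages of the $l$th node, and let $z_1,\dotsc,z_D$ be the points of a general line section. The numbers
\[
 \xi_l=\prod_{i=1}^D\frac{(z_i-\beta_l)(p-\beta_l')}{(z_i-\beta_l')(p-\beta_l)},\qquad l=1,\dotsc,g,
\]
are nonconstant rational functions of $p$. Choose a smooth point $p$ that satisfies (ii) and has $|\xi_l|\ne1$ for all $l$. Exchanging $\beta_l$ and $\beta_l'$ where needed, we have $0<|\xi_l|<1$.

A nonzero form of degree $D-3$ through all the nodes would give a nonzero holomorphic differential on $\PP^1$. So the $g$ nodes impose independent conditions on the $g$-dimensional space of these forms, and hence on forms of degree $D$. By the Morse lemma with parameters, there is then a family $X_s$ of plane curves of degree $D$, for $s$ near $0\in\CC^g$, with $X_0=Y$ and with local equation $x_ly_l=s_l$ near the $l$th node. We label the local coordinates so that $x_l$ is a coordinate on the branch at $\beta_l$. The curve $X_s$ is smooth if all $s_l\ne0$. Extend $p$ and the points $z_i$ of the line section holomorphically in $s$.

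Forms of degree $D-3$ give differentials on $X_s$ by the Poincar\'e residue. Near the $i$th node, these have the shape $h(x_i,y_i,s)\,dx_i/x_i$ with $h$ holomorphic. Fix a small $\epsilon>0$, and let $A_i$ be the circle $|x_i|=\epsilon$. As the nodes impose independent conditions, there is a basis $\omega_1,\dotsc,\omega_g$ of these differentials, holomorphic in $s$, with $\int_{A_i}\omega_l=2\pi\sqrt{-1}\,\delta_{il}$. On $Y$, we have $\omega_l=d\log\bigl((\zeta-\beta_l)/(\zeta-\beta_l')\bigr)$. Integrating along arcs that stay away from the nodes gives holomorphic functions
\[
 \xi_l(s)=\exp\sum_{i=1}^D\int_{p(s)}^{z_i(s)}\omega_l\qquad\text{with}\quad\xi_l(0)=\xi_l .
\]

When all coordinates of $s$ are nonzero, let $B_i$ be a cycle on $X_s$ that crosses the $i$th neck from $x_i=\epsilon$ to $y_i=\epsilon$ and returns outside the necks. The integral of $\omega_l$ over the returning arc is holomorphic near $s=0$. In the neck, expand $\omega_l=\sum h_{ab}(s)x_i^ay_i^b\,dx_i/x_i$. By our normalization, the terms with $a=b$ sum to $\delta_{il}\,dx_i/x_i$, and so they contribute $\delta_{il}\log(s_i/\epsilon^2)$. The other terms have the primitive $\sum_{a\ne b}h_{ab}(s)x_i^ay_i^b/(a-b)$, whose values at the two ends $(\epsilon,s_i/\epsilon)$ and $(s_i/\epsilon,\epsilon)$ are holomorphic in $s$. Therefore, for $B=\sum B_i$,
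\[
 \exp\int_B\omega_l=s_lU_l(s),
\]
where $U_l$ is holomorphic and nonzero near $s=0$.

Take a closed polydisc about $0$ on which all these functions are defined, (ii) and (iii) hold, and $0<|\xi_l(s)|<1$. For large $k$, the map $s\mapsto(\xi_l(s)^k/U_l(s))_l$ sends this polydisc into itself, so it has a fixed point $s$ by Brouwer's theorem. No coordinate of $s$ is zero, and hence $X=X_s$ is smooth. The fixed point equations say that
\[
 k\sum_{i=1}^D\int_{p}^{z_i}\omega_l\ \in\ \int_B\omega_l+2\pi\sqrt{-1}\,\ZZ\qquad\text{for all }l .
\]
Thus the left-hand sides are the periods of a cycle $B+\sum n_iA_i$ with $n_i\in\ZZ$. By Abel's theorem, $k\Delta\sim kDp$.
\end{proof}

\begin{theorem}\label{T:obstruction}
For each $D\ge4$, there are a smooth plane curve $X$ of degree $D$ and a valuation with a finite Khovanskii basis such that the following hold.
\begin{enumerate}[{\rm(i)}]
\item Every homotopy in Anderson's degeneration has at least $\binom{D-1}{2}+2>D$ paths.
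\item The least number of paths of a homotopy that starts in the torus is $\binom D2+1$. This is the largest value possible for a smooth plane curve of degree $D$.
\item If $D\ge6$, then no valuation on $\CC(X)$ with a finite Khovanskii basis has an optimal homotopy in its degeneration.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$, $p$, and $k$ from Lemma~\ref{L:torsion}, and let $\nu=\ord_p$. A smooth plane curve is projectively normal, so some form of degree $k$ cuts out $kDp$. The semigroup $S(V,\nu)$ then lies in the cone spanned by its elements $(0,1)$ and $(kD,k)$. The algebra of all lattice points in this cone is a finite module over the polynomial ring generated by these two elements. So is its subalgebra $\CC[S(V,\nu)]$, and hence there is a finite Khovanskii basis. (For this criterion, see also~\cite{Anderson,IW}.) Recall that $g=\binom{D-1}{2}$ and that the canonical class is $K=(D-3)\Delta$.

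Suppose that a homotopy has $N$ paths. By Proposition~\ref{P:divisors}, $(N-1)p$ is equivalent to the sum of $\Delta-p'$ and an effective divisor. The lines through $p'$ show that $h^0(\Delta-p')\ge2$, so $h^0((N-1)p)\ge2$. Lemma~\ref{L:torsion}(ii) with $m=D-3$ says that $h^0(K-gp)=0$, that is, $h^0(gp)=1$. Thus $N-1>g$, which is (i).

With $m=D-2$, we have $\binom{m+2}{2}=D+g-1$, and the same lemma says that $h^0(K+\Delta-(D+g-1)p)=0$. The divisor $(D+g-1)p-\Delta$ has degree $g-1$, so by Riemann-Roch it has no nonzero section either. Hence $N_p=D+g=\binom D2+1$, and (ii) follows from Proposition~\ref{P:divisors}.

Finally, an optimal homotopy for the valuation at any point $p_1$ gives $\Delta\sim(D-1)p_1+p'$, by Proposition~\ref{P:divisors}. This divisor is cut out by a line, contrary to Lemma~\ref{L:torsion}(iii).
\end{proof}

\section{Practical considerations}

Our results concern the number of paths and the arithmetic needed to write down the homotopies. We have not implemented the algorithms, and we prove no bound on the precision or on the number of predictor-corrector steps.

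\subsection{Approximate data}

In practice, a deflator is known only approximately. For a transverse section, each path is nonsingular on all of $[0,1]$. By the implicit function theorem, a sufficiently small change in the coefficients of $Q$ gives a nearby path. The $z$-component of its endpoint still solves $E=u=0$, so it is unchanged. The stopping rule in Algorithm~\ref{Alg:deflation} is an exact test for zero. It is unnecessary when the number of solutions is known, for instance as the volume of a Newton-Okounkov body.

\subsection{Choice of algorithm}

When a Khovanskii basis in degree one is available, the paths of~\cite{BSW,BB} can be tracked in parallel with no linear algebra between them, and we expect those algorithms to be faster. Our homotopies grow with the number of known solutions, and the last ones may be as costly to build as an eliminant. The bound in Theorem~\ref{T:main}(iii) says that this cost is incurred only as solutions are found. For decomposable mixed systems we obtain the optimal number of paths, but not this bound, since the computation of $P$ in Theorem~\ref{T:mixed} is an elimination.

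\end{document}
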